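\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\FS}{\operatorname{FS}}
\newcommand{\FU}{\operatorname{FU}}
\newcommand{\FIN}{\operatorname{FIN}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ACA}{\mathsf{ACA}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\uh}{{\upharpoonright}}
\newcommand{\cat}{{}^\frown}
\newcommand{\qvdash}{\mathrel{{?}{\vdash}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}[theorem]{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{restated}{Main Theorem \ref{main} (for located words)}

\title{A common solution to all arithmetic instances\\ of Hindman's theorem need not code $\emptyset^{(\omega)}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

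\begin{document}
\maketitle

\begin{abstract}
Liu and Patey showed that each arithmetic instance of Hindman's theorem has a solution avoiding a given non-arithmetic cone. We show that one set can solve all arithmetic instances at once, up to finitely many elements, while avoiding countably many such cones. The result extends to Carlson's theorem for located words. We determine exactly which sets are coded by each jump of such common solutions. We also construct a computable 2-coloring all of whose full-matches, in the sense of Towsner, are high.
\end{abstract}

\section{Introduction}

For $H\subseteq\NN$, let $\FS(H)$ be the set of sums of the non-empty finite subsets of $H$. Our subject is the computational content of the following theorem~\cite{hindman}.

\begin{theorem}[Hindman]
Every finite coloring of $\NN$ is constant on $\FS(H)$ for some infinite set $H$.
\end{theorem}

Blass, Hirst and Simpson~\cite{bhs} placed this theorem between $\ACA_0$ and $\ACA_0^+$. Their upper bound gives solutions at the level of the $\omega$-jump. Their lower bound is a computable coloring all of whose solutions compute $\emptyset'$. Towsner~\cite{towsner} found a shorter proof in $\ACA_0^+$, which Bompard, Liu and Patey~\cite{blp} extended to Carlson's theorem for located words. Liao~\cite{liao} constructed a computable coloring with no $\Pi^0_3$ solution. The strongest avoidance result we know of is the following one, from~\cite{lp}.

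\begin{theorem}[Liu and Patey]\label{thm:lp}
If $f$ is an arithmetic finite coloring of $\NN$ and $C$ is not arithmetic, then $f$ is constant on $\FS(H)$ for some infinite $H$ with $C\not\leq_T H$.
\end{theorem}

We show that $H$ can be chosen independently of $f$, and we bound its jump.

\begin{maintheorem}\label{main}
Let $(C_i)$ be a countable, possibly empty, list of non-arithmetic sets, and let $P$ have PA degree over $\emptyset^{(\omega)}\oplus\bigoplus_i C_i$. There is an infinite set $H\subseteq\NN$ such that
\begin{itemize}
\item[(1)] every arithmetic finite coloring is constant on $\FS(H\setminus[0,n))$ for some $n$;
\item[(2)] no $C_i$ is c.e.\ in $H$;
\item[(3)] $H'\leq_T P$.
\end{itemize}
\end{maintheorem}

Removing finitely many elements from $H$ does not change its degree, so this contains Theorem~\ref{thm:lp}. Taking $C_0=\emptyset^{(\omega)}$ and $P$ low over $\emptyset^{(\omega)}$, we get a single degree $\mathbf h\not\geq\mathbf 0^{(\omega)}$, with $\mathbf h''\leq\mathbf 0^{(\omega+1)}$, which contains a solution to every arithmetic instance. Theorem~\ref{thm:exact} below shows that for common solutions our avoidance results are optimal at every jump.

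The proof uses the Towsner trees and the forcing question of~\cite{lp}. The change is in the conditions. They no longer refer to a fixed coloring, but consist of a finite cover of the reservoir, much as in the forcing for the pigeonhole principle~\cite{dj}. New colorings can then be added at any stage, and no full-match is needed to start the construction.

We do not obtain the statement one would most like, namely that every computable instance has an arithmetic solution. Nor do we separate Hindman's theorem from $\ACA_0^+$. We do rule out one natural approach to the first problem. Liu and Patey~\cite{ovw} prove the Ordered Variable Word theorem in $\ACA_0$ by iterating \emph{low} full-matches. For Hindman's theorem there are none in general (see Section~\ref{sec:full} for the definition).

\begin{theorem}\label{thm:full}
There is a computable 2-coloring of the non-empty finite sets such that $X'\geq_T\emptyset''$ whenever a finite set full-matches the block sequence $X$.
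\end{theorem}

In particular, computable full-matches need not exist, a question listed as open in~\cite{lp}. As we recall it, the examples in~\cite[Section 3]{towsner} already include a diagonalization against computable full-matches. We therefore claim novelty only for the highness, which excludes $\mathrm{low}_n$ full-matches for every $n$.

\subsection{Located words}

Fix a non-empty finite alphabet $A$ and a symbol $\star\notin A$. A \emph{located word} is a map from a non-empty finite subset of $\NN$ to $A$. The set of located words is denoted by $\FIN_A$. A \emph{variable word} is a map $w$ from a finite subset of $\NN$ to $A\cup\{\star\}$ which takes the value $\star$. For $\alpha\in A\cup\{\star\}$, we obtain $w[\alpha]$ by replacing $\star$ with $\alpha$. Write $p<q$ if $\max\dom p<\min\dom q$.

A \emph{block sequence} is a finite or infinite sequence $X=(x_0<x_1<\cdots)$ of variable words. Consider the unions
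\[
x_{i_0}[\alpha_0]\cup\dots\cup x_{i_k}[\alpha_k]\qquad(i_0<\dots<i_k,\quad \alpha_j\in A\cup\{\star\}).
\]
Let $[X]$ be the set of those which are located words, and $[X]_\star$ the set of those which are variable words. Carlson's theorem for located words~\cite{carlson,bbh} says that every finite coloring of $\FIN_A$ is constant on $[X]$ for some infinite block sequence $X$.

\begin{definition}
An infinite block sequence $H=(h_0,h_1,\dots)$ is a \emph{universal solution} if every arithmetic finite coloring of $\FIN_A$ is constant on $[h_n,h_{n+1},\dots]$ for some $n$.
\end{definition}

\begin{restated}
Let $(C_i)$ and $P$ be as above. There is a universal solution $H$ such that no $C_i$ is c.e.\ in $H$ and $H'\leq_T P$.
\end{restated}

When $A$ has one letter, located words are finite sets and $[H]$ is the set of finite unions of the sets $\dom h_i$. The integers $\sum_{n\in\dom h_i}2^n$ then form an $H$-computable set as required in the first formulation.

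\begin{theorem}\label{thm:exact}
Let $C$ be any set.
\begin{itemize}
\item[(1)] Every universal solution computes $C$ if and only if $C$ is arithmetic.
\item[(2)] For $k\geq1$, we have $C\leq_T H^{(k)}$ for every universal solution $H$ if and only if $C\leq_T\emptyset^{(\omega+k-1)}$.
\end{itemize}
Moreover, some universal solution $H$ satisfies $\emptyset^{(\omega)}\not\leq_T H$ and $H''\equiv_T\emptyset^{(\omega+1)}$.
\end{theorem}

\subsection{Notation}

Block sequences may be empty, and $[\emptyset]=\emptyset$. We write $Y\leq X$ if every term of $Y$ lies in $[X]_\star$. In that case $[Y]\subseteq[X]$ and $[Y]_\star\subseteq[X]_\star$. For sets or sequences of words, $F<X$ means that $p<q$ for all $p$ in $F$ and $q$ in $X$. Concatenation is written $E\cat Z$, and $G\uh n$ consists of the first $n$ terms of $G$.

A set of PA degree over $Z$ computes $Z$. It also computes a path through every infinite $Z$-computable tree whose branching is $Z$-computably bounded. We use two basis theorems of Jockusch and Soare~\cite{js}. For every $Z$, some $P$ of PA degree over $Z$ satisfies $P'\leq_T Z'$. If $C\not\leq_T Z$, then some $P$ of PA degree over $Z$ satisfies $C\not\leq_T P$.

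\section{Avoiding cones with a universal solution}

This section proves Main Theorem~\ref{main} for located words.

\subsection{Core combinatorics}

Our only combinatorial input is the Hales--Jewett theorem~\cite{hj}. It provides, for every $r$, a number $HJ(r)$ such that for each set $D$ of that size and each $r$-coloring of $A^D$, there is a variable word $v$ with domain $D$ for which all the words $v[\alpha]$, $\alpha\in A$, have the same color.

The next lemma is due to Towsner~\cite{towsner} for finite unions and to Bompard, Liu and Patey~\cite{blp} for located words. We include a proof for completeness.

\begin{lemma}[Half-matches]\label{lem:half}
Let $X$ be an infinite block sequence and $g:[X]\to\ell$ a finite coloring. There are a finite set $F\subseteq[X]_\star$ and an infinite $(g\oplus X)$-computable block sequence $Y\leq X$ with $F<Y$ such that
\begin{equation}\label{eq:half}
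\forall b\in[Y]\ \exists w\in F\ \forall\alpha\in A\quad g(w[\alpha]\cup b)=g(b).
\end{equation}
\end{lemma}

\begin{proof}
Identifying the $i$th term of $X$ with the variable word $\{(i,\star)\}$, we may assume that $[X]=\FIN_A$. Let $W_M$ consist of the empty word and the located words with domain contained in $[0,M)$. Call $I\subseteq\ell$ \emph{thick} if for every $M$ there is a located word $c$ with $\min\dom c\geq M$ such that $g(a\cup c)\in I$ for all $a\in W_M$.

The set $\ell$ is thick, so there is a minimal thick set $I$. By minimality, every large enough $M$ has the following property:
\begin{equation}\label{eq:min}
\text{if $i\in I$ and $\min\dom c\geq M$, then $g(a\cup c)\notin I\setminus\{i\}$ for some $a\in W_M$.}
\end{equation}
Fix such an $M$, and let $N=M+HJ(|W_M|)$. Let $F$ be the set of variable words with domain contained in $[0,N)$, and put
\[
R=\{b\in\FIN_A:\min\dom b\geq N\text{ and }g(a\cup b)\in I\text{ for all }a\in W_N\}.
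\]

We first check that every $b\in R$ has a witness as in~\eqref{eq:half}. Let $i=g(b)$, so that $i\in I$. For each $d\in A^{[M,N)}$, use~\eqref{eq:min} to choose $a_d\in W_M$ with $g(a_d\cup d\cup b)\notin I\setminus\{i\}$. This color lies in $I$ because $b\in R$, so it equals $i$. The Hales--Jewett theorem, applied to $d\mapsto a_d$, gives a variable word $v$ with domain $[M,N)$ and a word $a$ such that $a_{v[\alpha]}=a$ for all $\alpha\in A$. Then $w=a\cup v\in F$ is a witness.

It remains to compute $Y$ with $[Y]\subseteq R$. Let $n_0=N$. Given $n_j$, search for $c_j$ with $\min\dom c_j>n_j$ such that $g(a\cup c_j)\in I$ for all $a\in W_{n_j+1}$. The search ends because $I$ is thick. Put $y_j=\{(n_j,\star)\}\cup c_j$ and $n_{j+1}=1+\max\dom c_j$. If $b\in[Y]$ and $y_j$ is the last term used in $b$, then for each $a\in W_N$ we have $a\cup b=a'\cup c_j$ with $a'\in W_{n_j+1}$. Hence $b\in R$.
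\end{proof}

\subsection{Towsner trees and their complexity}

Iterating Lemma~\ref{lem:half} gives the located-word version of the Towsner trees of~\cite{lp}.

\begin{proposition}\label{prop:tree}
Let $X$ be an infinite block sequence and $B\subseteq\FIN_A$. Uniformly in $(X\oplus B)''$, one can compute infinite block sequences $X=X_0\geq X_1\geq\cdots$ and finite non-empty sets $F_n\subseteq[X_n]_\star$ with $F_n<X_{n+1}$, such that, writing $T_n=F_0\times\dots\times F_{n-1}$,
\begin{equation}\label{eq:tree}
\forall b\in[X_n]\cap B\ \exists\sigma\in T_n\ \forall a\in[\sigma]\quad a\cup b\in B.
\end{equation}
\end{proposition}

\begin{proof}
Let $g_0$ be the characteristic function of $B$ on $[X_0]$. Given an $(X\oplus B)$-computable sequence $X_n$ and coloring $g_n$ of $[X_n]$, Lemma~\ref{lem:half} yields $F_n$ and an $(X\oplus B)$-computable $X_{n+1}$. For $b\in[X_{n+1}]$, put $g_{n+1}(b)=(g_n(b),w)$, where $w\in F_n$ is the least witness to~\eqref{eq:half}. The statement that a finite set and an index satisfy the conclusion of Lemma~\ref{lem:half} is $\Pi^0_2(X\oplus B)$. So $(X\oplus B)''$ finds these objects uniformly.

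We show by induction on $n$ that if $b\in[X_n]$ and $g_n(b)=(i,w_0,\dots,w_{n-1})$, then $g_0(a\cup b)=i$ whenever $a$ is empty or belongs to $[w_0,\dots,w_{n-1}]$. The case $n=0$ is trivial. Suppose $g_{n+1}(b)=(i,w_0,\dots,w_n)$. The words $b$ and $w_n[\alpha]\cup b$, for $\alpha\in A$, all lie in $[X_n]$ and have $g_n$-color $(i,w_0,\dots,w_{n-1})$. Applying the induction hypothesis to each of them completes the step. The case $i=1$ is~\eqref{eq:tree}.
\end{proof}

We call $\bigcup_nT_n$ the \emph{Towsner tree} of $(X,B)$. Each $\sigma\in T_n$ is a block sequence with $\sigma\leq X$ and $\sigma<X_n$.

\subsection{Notion of forcing}

\begin{definition}
A \emph{branch} is a triple $(E,B,X)$, where $E$ is a finite block sequence called the \emph{stem}, $B\subseteq\FIN_A$ is arithmetic, and $X$ is an infinite arithmetic block sequence with $E<X$. Its \emph{denotation} is
\[
\langle E,B,X\rangle=\{E\cat Z: Z\leq X\text{ and }[Z]\subseteq B\},
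\]
where $Z$ may be empty, finite or infinite.
\end{definition}

\begin{definition}
A \emph{condition} is a pair $(\I,X)$, where $\I$ is a finite list of pairs $(E,B)$ such that each $(E,B,X)$ is a branch and
\begin{equation}\label{eq:cover}
[X]\subseteq\bigcup_{(E,B)\in\I}B.
\end{equation}
An \emph{extension} of $(\I,X)$ is a condition $(\J,Y)$ with $Y\leq X$, together with a choice, for each $(E',B')\in\J$, of a \emph{parent} $(E,B)\in\I$ such that $\langle E',B',Y\rangle\subseteq\langle E,B,X\rangle$. We then call $(E',B')$ a \emph{child} of $(E,B)$.
\end{definition}

By~\eqref{eq:cover}, the list $\I$ is never empty. A stem belongs to the denotation of its branch, so the stem of a child extends that of its parent. Extensions compose in the obvious way. Replacing $X$ by any infinite arithmetic $Y\leq X$ gives an extension.

An extension \emph{at} $(E,B)$ is one in which every other entry of $\I$ is kept unchanged as its own only child.

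\subsection{First-jump control}

Write each $\Sigma^0_1$ formula about an infinite block sequence $G$ as $\varphi(G)\equiv\exists n\,\psi(G\uh n)$ with $\psi$ computable. For finite $E$, let $E\models\varphi$ mean that $\psi(E\uh n)$ holds for some $n\leq|E|$.

\begin{definition}
A branch $(E,B,X)$ \emph{forces} $\varphi$ if $E\models\varphi$. It \emph{forces} $\neg\varphi$ if no finite member of $\langle E,B,X\rangle$ satisfies $\varphi$.
\end{definition}

Whatever a branch forces is forced by its children, and is true of every infinite member of its denotation.

\begin{definition}[Forcing question]
Let $\bigcup_nT_n$ be the Towsner tree of $(X,B)$. Write $(E,B,X)\qvdash\varphi$ if there is an $n$ such that for every $\sigma\in T_n$, some block sequence $D\leq\sigma$ satisfies $[D]\subseteq B$ and $E\cat D\models\varphi$.
\end{definition}

For a fixed branch, this relation is c.e.\ in $(X\oplus B)''$, uniformly in $\varphi$. In the next four lemmas, $(\I,X)$ is a condition and $(E,B)$ is an entry of $\I$.

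\begin{lemma}[$\Pi^0_1$-extension]\label{lem:pi}
If $(E,B,X)\qvdash\varphi$ fails, there is an infinite arithmetic $Y\leq X$ such that $(E,B,Y)$ forces $\neg\varphi$.
\end{lemma}

\begin{proof}
Let $S$ be the set of nodes $\sigma$ of the Towsner tree for which no $D\leq\sigma$ satisfies both $[D]\subseteq B$ and $E\cat D\models\varphi$. It is closed under initial segments, and by hypothesis it meets every level. The finite levels of $S$ are uniformly $(X\oplus B)''$-computable. Hence its leftmost path $Y$ is computable from $(X\oplus B)'''$, and $Y\leq X$.

If $Z\leq Y$ is finite and $[Z]\subseteq B$, then $Z\leq\sigma$ for some initial segment $\sigma$ of $Y$. Since $\sigma\in S$, we have $E\cat Z\not\models\varphi$.
\end{proof}

\begin{lemma}[$\Sigma^0_1$-extension]\label{lem:sigma}
If $(E,B,X)\qvdash\varphi$, there is an extension at $(E,B)$ in which every child of $(E,B)$ forces $\varphi$.
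\end{lemma}

\begin{proof}
Let $n$ and $(D_\sigma)_{\sigma\in T_n}$ witness the hypothesis, and put
\[
B_\sigma=\{b\in B: D_\sigma<b\text{ and }a\cup b\in B\text{ for all }a\in[D_\sigma]\}.
\]
Replace $(E,B)$ by the pairs $(E\cat D_\sigma,B_\sigma)$ for $\sigma\in T_n$. Replace $X$ by the sequence $X_n$ of Proposition~\ref{prop:tree}. Each new pair forms a branch with $X_n$, and this branch forces $\varphi$.

To verify~\eqref{eq:cover}, let $b\in[X_n]$. If $b\notin B$, it is covered by an unchanged entry. If $b\in B$, take $\sigma$ as in~\eqref{eq:tree}. Since $[D_\sigma]\subseteq[\sigma]$, we get $b\in B_\sigma$.

To verify the inclusion of denotations, let $Z\leq X_n$ satisfy $[Z]\subseteq B_\sigma$. Then $D_\sigma\cat Z\leq X$. Every element of $[D_\sigma\cat Z]$ has one of the forms $a$, $b$ or $a\cup b$, with $a\in[D_\sigma]$ and $b\in[Z]$. All three lie in $B$. Thus $E\cat D_\sigma\cat Z\in\langle E,B,X\rangle$.
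\end{proof}

\subsection{Positive requirements}

A branch whose stem cannot be lengthened can be discarded.

\begin{lemma}\label{lem:grow}
There is an extension at $(E,B)$ in which every child of $(E,B)$ has a stem strictly longer than $E$. There may be no such children.
\end{lemma}

\begin{proof}
Let $\varphi$ be given by the predicate $\psi(\tau)\equiv|\tau|>|E|$. If $(E,B,X)\qvdash\varphi$, apply Lemma~\ref{lem:sigma}. Otherwise, Lemma~\ref{lem:pi} gives an infinite arithmetic $Y\leq X$ such that no $v\in[Y]_\star$ has $v[\alpha]\in B$ for all $\alpha\in A$.

Apply Proposition~\ref{prop:tree} to $(Y,B)$, obtaining $F_0$ and $Y_1\leq Y$. Suppose $b\in[Y_1]\cap B$. By~\eqref{eq:tree}, some $w\in F_0$ satisfies $w[\alpha]\cup b\in B$ for all $\alpha\in A$. Then $v=w\cup b\in[Y]_\star$ contradicts the choice of $Y$. So $[Y_1]\cap B=\emptyset$. Deleting $(E,B)$ and replacing $X$ by $Y_1$ therefore preserves~\eqref{eq:cover}.
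\end{proof}

\subsection{Diagonalization requirements}

\begin{lemma}\label{lem:diag}
Let $C$ be non-arithmetic and $e\in\NN$. There is an extension at $(E,B)$ such that $W_e^G\neq C$ for every infinite $G$ in the denotation of a child of $(E,B)$.
\end{lemma}

\begin{proof}
The set $U=\{x:(E,B,X)\qvdash x\in W_e^G\}$ is arithmetic, so it differs from $C$ at some $x$. If $x\in U\setminus C$, force $x\in W_e^G$ by Lemma~\ref{lem:sigma}. If $x\in C\setminus U$, force $x\notin W_e^G$ by Lemma~\ref{lem:pi}.
\end{proof}

\subsection{Proof of Main Theorem~\ref{main}}

Let $Q=\emptyset^{(\omega)}\oplus\bigoplus_iC_i$. Represent an arithmetic object by a pair $(m,e)$ such that it equals $\Phi_e^{\emptyset^{(m)}}$. Given such codes for a branch, $\emptyset^{(\omega)}$ answers the forcing question and finds codes for the extensions in Lemmas~\ref{lem:pi}, \ref{lem:sigma} and~\ref{lem:grow}. The search for $x$ in Lemma~\ref{lem:diag}, with $C=C_i$, is computable in $Q$.

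Start with the condition whose only entry is $(\emptyset,\FIN_A)$ and whose reservoir is $(\{(i,\star)\})_{i\in\NN}$. We build a $Q$-computable sequence of successive extensions $(\I_s,Y_s)$. Each stage is assigned one of the following tasks, in such a way that every task is performed and task (a) is performed infinitely often.
\begin{itemize}
\item[(a)] Lengthen the stems, by Lemma~\ref{lem:grow}.
\item[(b)] For an arithmetic set $S\subseteq\FIN_A$, taken from an enumeration by defining formulas, replace $(E,B)$ by $(E,B\cap S)$ and $(E,B\setminus S)$.
\item[(c)] For a pair $(i,e)$, ensure $W_e^G\neq C_i$, by Lemma~\ref{lem:diag}.
\item[(d)] For an index $e$, force $e\in G'$ or $e\notin G'$, by Lemma~\ref{lem:sigma} or Lemma~\ref{lem:pi}, and record which on each child.
\end{itemize}
At stage $s$, the task is applied to the entries of $\I_s$ one after another. This is possible because an extension at one entry leaves the others unchanged.

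The parent relation turns the lists $\I_s$ into the levels of a tree. These levels are finite, non-empty and uniformly $Q$-computable. So $P$ computes an infinite path $(E_s,B_s)_{s\in\NN}$. Let $H=\bigcup_sE_s$, which is infinite by (a). For $t\geq s$, the stem $E_t$ belongs to $\langle E_s,B_s,Y_s\rangle$. Denotations are closed under increasing unions, so
\[
H\in\langle E_s,B_s,Y_s\rangle\quad\text{for every }s.
\]

By (b), for every arithmetic $S$ there is an $n$ such that $[h_n,h_{n+1},\dots]$ is contained in $S$ or disjoint from $S$. Applying this to the color classes of an arithmetic finite coloring shows that $H$ is a universal solution. By (c), no $C_i$ is c.e.\ in $H$. By (d), $P$ decides whether $e\in H'$ by reading the record on the path. \qed

\section{Jumps of universal solutions}

We now prove Theorem~\ref{thm:exact}. The first lemma uses the gap-counting idea of~\cite{bhs}, and the second is a standard domination argument.

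\begin{lemma}\label{lem:dom}
If $H=(h_i)$ is a universal solution, then the function $d(i)=\min\dom h_{i+1}$ eventually exceeds every arithmetic function.
\end{lemma}

\begin{proof}
Let $\mu$ be arithmetic and, without loss of generality, non-decreasing. Call a pair $s<t$ \emph{short} if $t\leq\mu(s)$. Color $p\in\FIN_A$ by the parity of the number of short pairs of consecutive elements of $\dom p$. This coloring is constant on some $[h_n,h_{n+1},\dots]$, say with value $c$.

Fix $\alpha\in A$ and $n\leq i<j$, and compare the colors of $h_i[\alpha]$, $h_j[\alpha]$ and their union. We see that $(\max\dom h_i,\min\dom h_j)$ is short exactly when $c=1$. For fixed $i$ and large $j$ it is not short, so $c=0$. Taking $j=i+1$ gives $d(i)>\mu(\max\dom h_i)\geq\mu(i)$.
\end{proof}

\begin{lemma}\label{lem:omega}
Every universal solution $H$ computes every arithmetic set, and satisfies $H'\geq_T\emptyset^{(\omega)}$.
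\end{lemma}

\begin{proof}
We use $H'$ to find, by recursion on $n$, an index $e_n$ with $\Phi_{e_n}^H=\emptyset^{(n)}$. The case $n=0$ is trivial. Given $e_n$, let $(K_s)$ be the standard enumeration of $\emptyset^{(n+1)}$ from $\emptyset^{(n)}$. It is $H$-computable uniformly in $e_n$. By Lemma~\ref{lem:dom}, there is an $m$ such that
\[
\forall x\geq m\ \forall s\quad(x\in K_s\rightarrow x\in K_{d(x)}).
\]
This property of $m$ is $\Pi^0_1(H)$. So $H'$ finds such an $m$, and also computes $\emptyset^{(n+1)}\cap[0,m)$. These finite data give $e_{n+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Lemma~\ref{lem:omega} gives the ``if'' directions of (1) and (2). Main Theorem~\ref{main} gives the converse in (1).

For $k=1$, suppose $C\not\leq_T\emptyset^{(\omega)}$. Choose $P$ of PA degree over $\emptyset^{(\omega)}$ with $C\not\leq_TP$. Main Theorem~\ref{main}, with the empty list, gives a universal solution $H$ with $H'\leq_TP$. Thus $C\not\leq_TH'$.

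Finally, choose $P$ of PA degree over $\emptyset^{(\omega)}$ with $P'\leq_T\emptyset^{(\omega+1)}$, and apply Main Theorem~\ref{main} with $C_0=\emptyset^{(\omega)}$. The resulting $H$ does not compute $\emptyset^{(\omega)}$, and $\emptyset^{(\omega)}\leq_TH'\leq_TP$. Hence $H^{(k)}\equiv_T\emptyset^{(\omega+k-1)}$ for all $k\geq2$. This proves the remaining cases of (2) and the last assertion.
\end{proof}

\begin{corollary}
For every universal solution $H_0$, there is a universal solution $H_1$ such that the sets computable from both $H_0$ and $H_1$ are exactly the arithmetic sets.
\end{corollary}

\begin{proof}
Apply Main Theorem~\ref{main} to the list of non-arithmetic $H_0$-computable sets, and use Lemma~\ref{lem:omega}.
\end{proof}

The restriction to one round of applications cannot be lifted for universal solutions. Indeed, the lower bound of~\cite{bhs}, relativized to a universal solution $H$, gives an $H$-computable instance whose solutions, joined with $H$, compute $H'$ and therefore $\emptyset^{(\omega)}$.

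\section{The complexity of full-matches}\label{sec:full}

In this section we work with finite unions. A block sequence is now a sequence $b_0<b_1<\cdots$ of non-empty finite subsets of $\NN$, and $\FU(X)$ is the set of non-empty finite unions of terms of $X$.

\begin{definition}[Towsner~\cite{towsner}]
Let $f$ be a finite coloring of the non-empty finite sets. A finite family $F$ of non-empty finite sets \emph{full-matches} an infinite block sequence $X>F$ if for every $b\in\FU(X)$, some $a\in F$ satisfies $f(a)=f(a\cup b)=f(b)$.
\end{definition}

The idea is to define a computable map to the circle which is additive up to a small error, and to code $\emptyset''$ into the limit of that error.

\begin{proof}[Proof of Theorem~\ref{thm:full}]
By two applications of the limit lemma, there is a computable $\{0,1\}$-valued function $r$ such that $\lim_tr(e,s,t)$ exists for all $e$ and $s$, and $\lim_s\lim_tr(e,s,t)=\emptyset''(e)$. Define
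\[
k(s,t)=\frac1{60}\sum_{e<s}\frac{r(e,s,t)}{4^{e+1}},\qquad
\kappa=\frac1{60}\sum_{e}\frac{\emptyset''(e)}{4^{e+1}}.
\]
These numbers lie in $[0,1/180]$. For each $s$, the sequence $t\mapsto k(s,t)$ is eventually constant. Call its final value $k(s)$. By dominated convergence, $k(s)\to\kappa$.

For $a=\{s_0<\dots<s_m\}$, let $K(a)=\sum_{j<m}k(s_j,s_{j+1})$, viewed in $\mathbb R/\mathbb Z$. For $a<b$ we have
\begin{equation}\label{eq:add}
K(a\cup b)=K(a)+K(b)+k(\max a,\min b).
\end{equation}
Let $f(a)=1$ if $K(a)\in[2/5,3/5]$, and $f(a)=0$ otherwise. The values of $K$ are rational and computable, so $f$ is computable. Suppose that $F$ full-matches $X=(b_i)$ for $f$.

\medskip\noindent\textbf{Claim 1.} \emph{$f$ is $0$ on $\FU(X)$.}

Suppose $a<b$ and $f(a)=f(b)=1$. By~\eqref{eq:add}, $K(a\cup b)$ lies in the arc $[4/5,\,6/5+1/180]$, which is disjoint from $[2/5,3/5]$ modulo $1$. So $f(a\cup b)=0$. Hence no $b$ of color $1$ can be matched, which proves the claim.

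\medskip\noindent\textbf{Claim 2.} \emph{$60K(b_i)\to-60\kappa$ in $\mathbb R/\mathbb Z$.}

Let $\theta$ be a limit point of the sequence $K(b_i)+\kappa$. By compactness, it suffices to show that $60\theta=0$.

Fix $m\geq1$ and $\varepsilon>0$. Choose $i_1<\dots<i_m$ successively, each large enough that
\begin{itemize}
\item $K(b_{i_j})$ is within $\varepsilon$ of $\theta-\kappa$;
\item $k(\max b_{i_j})$ is within $\varepsilon$ of $\kappa$;
\item $k(\max b_{i_{j-1}},\min b_{i_j})=k(\max b_{i_{j-1}})$ if $j>1$.
\end{itemize}
By~\eqref{eq:add}, $K(b_{i_1}\cup\dots\cup b_{i_m})$ is within $2m\varepsilon$ of
\[
m(\theta-\kappa)+(m-1)\kappa=m\theta-\kappa.
\]
Since $\varepsilon$ is arbitrary, Claim~1 gives $m\theta-\kappa\notin(2/5,3/5)$.

The positive multiples of $\theta$ thus miss an open arc of length $1/5$. They are not dense, so $\theta$ has finite order $q$. They are then spaced $1/q$ apart, so $q\leq5$. Therefore $60\theta=0$, which proves the claim.

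\medskip
Let $z_i$ be the representative of $-60K(b_i)$ in $[-1/3,2/3)$. The sequence $(z_i)$ is an $X$-computable sequence of rationals. By Claim~2, it converges to $60\kappa\in[0,1/3]$.

For each $e$, the real $60\kappa$ is within $\frac13 4^{-e-1}$ of its truncation $\sum_{j\leq e}\emptyset''(j)4^{-j-1}$. So for all large $i$, this truncation is the integer multiple of $4^{-e-1}$ nearest to $z_i$. It determines $\emptyset''(e)$. By the limit lemma, $\emptyset''\leq_TX'$.
\end{proof}

\begin{corollary}
Let $\mathcal M$ be a Turing ideal in which every 2-coloring has a full-match. Then for every $n$, some $Z\in\mathcal M$ satisfies $Z'\geq_T\emptyset^{(n+1)}$. In particular, $\mathcal M$ is not contained in any fixed level of the arithmetic hierarchy.
\end{corollary}

\begin{proof}
The proof of Theorem~\ref{thm:full} relativizes. Hence for each $Z\in\mathcal M$ there is an $X\in\mathcal M$ with $(X\oplus Z)'\geq_TZ''$. Iterate this, starting from $Z=\emptyset$.
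\end{proof}

A proof that computable instances have arithmetic solutions therefore cannot take place inside an arithmetically bounded ideal closed under full-matches. Whether such solutions always exist remains open.

\end{document}
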